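# Which boundaries stabilize the quantum supermembrane?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a necessary and sufficient condition for the $SU(N)$ supermembrane Hamiltonian, with Dirichlet conditions on an arbitrary open set, to have discrete spectrum. The condition involves a Gaussian capacity of the excluded region along the potential valleys, and it holds for every $N$, with or without the Gauss constraint. It determines the critical width of a confining valley, and shows that one of the walls proposed by Russo already confines precisely when $N\ge3$. Two parallel walls in space-time do not confine. For these we determine the essential spectrum.

---

**1.** De Wit, Lüscher and Nicolai [1] proved that the matrix regularization [2] of the supermembrane in ${\bf R}^{11}$ has spectrum $[0,\infty)$. The reason is that bosonic and fermionic zero-point energies cancel along the valleys of commuting matrices. Russo [3] observed that a wall can spoil this cancellation. From the energy of particular wave packets he argued that one wall leaves a direction of escape, that two walls give a discrete spectrum, and that the same should hold for a membrane confined to ${\bf R}^{10}\times I$. Trial states, however, bound the energy only from above. Those of [3] also miss the valleys in which several eigenvalues stay together.

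The closest later result is that of Boulton, García del Moral and Restuccia [4]. They proved discreteness on the unbounded sets $\{V<V_0\}$, where $V$ is the bosonic potential, using the fact that these sets have finite volume. Without walls, the continuous spectrum has been analysed in terms of clusters [5,6]. For scalar potentials bounded below, discreteness is decided by the capacity criterion of Molchanov, in the form given by Maz'ya and Shubin [7]. That criterion does not apply here, because the potential is matrix valued and unbounded below.

We decide the question for every open set (Theorem 1), and then treat three kinds of boundary.

* The valleys of [4] can be widened to $V<\kappa|X|\log|X|$, up to a sharp constant $\kappa_N$ (Corollary).
* Russo's two walls give a discrete spectrum for all $N$, and for $N\ge3$ one wall is enough (Theorem 2).
* Confinement to a slab of space-time leaves a half-line of essential spectrum, starting at a positive two-cluster threshold (Theorem 3).

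The toy model of [1] suggests what to expect. Its transverse oscillator $-\partial_y^2+x^2y^2$ has zero-point energy $|x|$. A wall at $y=0$ raises this to $3|x|$, whereas walls at $y=\pm1$ change it by an exponentially small amount. The size of a wall should therefore be measured with the weight $e^{-|x|y^2}$.

&nbsp;

**2.** Let $\mathcal E$ be the space of 9-tuples $X=(X_\mu)$ of Hermitian $N\times N$ matrices with ${\rm tr}X_\mu=0$ for $\mu\le p$. Put $|X|^2=\sum{\rm tr}X_\mu^2$ and $n=\dim\mathcal E$. The usual model has $p=9$. Smaller $p$ retains the centre of mass in directions where walls break translation invariance. The group $G=SU(N)$ acts by conjugation. Define
$$K_{\mu\nu}(X)=i[X_\mu,X_\nu]\quad(\mu<\nu),\qquad V=|K|^2 .$$

We use an orthonormal basis $T_A$ of Hermitian matrices, $f_{ABC}={\rm tr}(T_A\,i[T_B,T_C])$, real symmetric $16\times16$ matrices $\gamma^\mu$, and fermions with $\{\theta^A_\alpha,\theta^B_\beta\}=2\delta^{AB}\delta_{\alpha\beta}$. The trace fermions affect only multiplicities. The supercharges are
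$$Q_\alpha=\Big(\gamma^\mu P^A_\mu+\sum_{\mu<\nu}\gamma^{\mu\nu}K^A_{\mu\nu}\Big)_{\alpha\beta}\theta^A_\beta,\qquad P=-i\nabla .$$
Even without the Gauss constraint,
$$H=\frac1{16}\sum_\alpha Q_\alpha^2=-\Delta+V+F,\qquad F(X)=\frac i2f_{ABC}X^C_\mu\,\theta^A\gamma^\mu\theta^B .$$

For an open set $\Omega\subset\mathcal E$, a *test function* is a Lipschitz function with compact support in $\Omega$. The operator $H_\Omega$ is defined by closing the form $q[\psi]=\frac1{16}\sum\|Q_\alpha\psi\|^2$ on test functions. If $\Omega$ is $G$-invariant, $H^G_\Omega$ is its restriction to invariant states.

We use two standard facts [8], which hold for both operators, with invariant cutoffs in the second case. The localization formula states that, if $\sum\chi_j^2=1$,
$$q[\psi]=\sum_jq[\chi_j\psi]-\sum_j\big\||\nabla\chi_j|\psi\big\|^2 .\tag{1}$$
Persson's formula follows from (1) and Rellich's theorem:
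$$\inf\sigma_{\rm ess}=\lim_{\rho\to\infty}\inf\{q[\psi]:\ \|\psi\|=1,\ \psi=0\text{ for }|X|\le\rho\}.\tag{2}$$
The spectrum is discrete exactly when this limit is infinite. Constants $c,C>0$ below may depend on $N$ and on parameters held fixed, but never on the position along a valley.

Since $K$ is quadratic, $K(X+Y)=K(X)+\ell_XY+K(Y)$, with $\ell_X$ linear in $X$. We introduce the frequency matrix and its Gaussian measure,
$$\omega_X=(\ell_X^*\ell_X)^{1/2},\qquad d\mu_X(X+Y)=e^{-\langle Y,\omega_XY\rangle}dY .$$
The Hilbert–Schmidt inequality $\||A|-|A'|\|_2\le\sqrt2\|A-A'\|_2$ of [9] gives
$$\|\omega_X-\omega_{X'}\|\le C|X-X'| .\tag{3}$$

Let $\mathcal C=\{V=0\}$ and $d(X)={\rm dist}(X,\mathcal C)$. Each $Z\in\mathcal C$ is conjugate to a diagonal tuple with entries $z_1,\dots,z_N\in{\bf R}^9$. Write $z_{ij}=z_i-z_j$ and $r_{ij}=|z_{ij}|$. On the entry $Y_{ij}\in{\bf C}^9$, the matrix $\omega_Z$ is $r_{ij}$ times the projection orthogonal to $z_{ij}$. Also
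$$F(Z)=\sum_{i<j}i\,\theta^{ij,1}(\gamma\cdot z_{ij})\,\theta^{ij,2},$$
where $1,2$ label the real and imaginary parts of the entry. We recover the cancellation of [1]:
$$\min\sigma(F(Z))=-16\sum_{i<j}r_{ij}=-{\rm tr}\,\omega_Z .\tag{4}$$

We need three estimates that hold uniformly, whether or not some of the $z_i$ collide. The first is an elementary fact about almost commuting matrices (cf. [10]).

*Lemma 1.* $d(X)\le C|K(X)|^{1/2}$.

*Proof.* We construct a nearby commuting tuple with the same traces, by induction on $N$. Put $\eta=|K(X)|^{1/2}$. If every $X_\mu$ has spectrum of diameter at most $\eta$, replace each by its scalar part. Otherwise some $X_\nu$ has a spectral gap larger than $\eta/N$. Split $X=D+h$ into block diagonal and off-diagonal parts at this gap. The commutators with $X_\nu$ give $|h|\le C\eta$. The block diagonal part of $K(X)$ is $K(D)+K(h)$, so $|K(D)|\le C\eta^2$. Now apply the induction hypothesis to the two blocks. ∎

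*Lemma 2.* For each $Z\in\mathcal C$ there is a cubic form $W_3(Y)$, with coefficients bounded independently of $Z$, with the following property. If $X=Z+Y$, $W=\frac12\langle Y,\omega_ZY\rangle+W_3$, and $f=e^{-W}u$ is a real test function, then
$$\int\big(|\nabla f|^2+Vf^2\big)=\int|\nabla u|^2e^{-2W}+\int\big({\rm tr}\,\omega_Z+O(1+|Y|^4)\big)f^2 .\tag{5}$$

*Proof.* Integration by parts gives (5) with $V-|\nabla W|^2+\Delta W$ in the last bracket. Take orthonormal coordinates $y_a$ in which $\omega_Z$ is diagonal. Then $\ell_ZY=\sum\omega_ay_ae'_a$ with unit vectors $e'_a$. Hence
$$\langle\ell_ZY,K(Y)\rangle=\sum\omega_a\beta_{abc}\,y_ay_by_c$$
with bounded $\beta_{abc}$. Choose
$$W_3=\sum_{\omega_a>0}\frac{\omega_a}{\omega_a+\omega_b+\omega_c}\,\beta_{abc}\,y_ay_by_c .$$
The quadratic and cubic terms of $V-|\nabla W|^2$ cancel, and the bracket equals ${\rm tr}\,\omega_Z+|K(Y)|^2-|\nabla W_3|^2+\Delta W_3$. ∎

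This is the first step of the usual solution of the eikonal equation at a potential well [11]. What matters here is that each small denominator comes with a smaller numerator.

*Lemma 3.* $q[\psi]\ge\int\big(c\,d(X)^4-C\big)|\psi|^2$.

*Proof.* By (1) and $q\ge0$, we may assume that $\psi$ is supported in a ball $B(X_0,1)$ with $R=d(X_0)\ge2$. Take a singular value decomposition $\ell_{X_0}e_a=\omega_ae'_a$, and let $\sum'$ run over $\omega_a>R$. Put $K_a=\langle e_a',K\rangle$ and $K_{\rm low}=K-\sum'K_ae_a'$. Consider the vector field
$$A={\sum}'(1-R/\omega_a)K_ae_a .$$
Expanding $\|\nabla\psi+A\psi\|^2\ge0$ gives $-\Delta\ge{\rm div}A-|A|^2$.

On the ball, ${\rm div}A\ge{\rm tr}\,\omega_{X_0}-CR$. Comparing with the nearest point of $\mathcal C$ and using (3) and (4), we also have $F\ge-{\rm tr}\,\omega_{X_0}-CR$. Thus
$$q[\psi]\ge\int(U-CR)|\psi|^2,\qquad U=V-|A|^2\ge|K_{\rm low}|^2+{\sum}'\frac R{\omega_a}K_a^2 .$$

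Suppose that $U(X)\le\eta^2R^4$ at a point of the ball, with $\eta\le1$. The displacement $\delta=-\sum'K_ae_a/\omega_a$ satisfies $|\delta|\le\eta R$, and
$$|K(X+\delta)|=|K_{\rm low}+(\ell_X-\ell_{X_0})\delta+K(\delta)|\le C\eta R^2 .$$
Lemma 1 gives $R/2\le d(X)\le C\sqrt\eta\,R$, so $\eta\ge c$. Hence $U\ge cR^4$ on the ball. ∎

We shall also use the one-dimensional oscillator identity: for $f=ue^{-\omega y^2/2}$,
$$\int\big(f'^2+\omega^2y^2f^2\big)\,dy=\int\big(u'^2+\omega u^2\big)e^{-\omega y^2}dy .\tag{6}$$

&nbsp;

**3.** Let $m$ be the restriction of $\mu_X$ to $B(X,\epsilon)$, normalized to mass one. We define the Gaussian capacity of the excluded region by
$${\rm cap}(X,\epsilon)=\inf_w\int\big(\epsilon^2|\nabla w|^2+w^2\big)\,dm\ \in[0,1].$$
Here $w$ runs over Lipschitz functions equal to 1 near $\bar B(X,\epsilon)\setminus\Omega$. Its limiting value along the valleys is
$${\rm cap}_M(\epsilon)=\liminf_{|X|\to\infty,\ V(X)\le M}{\rm cap}(X,\epsilon).$$
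For $Z\in\mathcal C$ we also put
$$\lambda(Z,R)=\inf_u\frac{\int|\nabla u|^2d\mu_Z}{\int u^2d\mu_Z},$$
the infimum being over real test functions in $\Omega\cap B(Z,R)$. It is $+\infty$ if this set is empty. Neither quantity involves the fermions.

*Theorem 1.* Let $N\ge2$ and let $\Omega\subset\mathcal E$ be any open set. The following are equivalent.

(a) $H_\Omega$ has discrete spectrum.

(b) ${\rm cap}_M(\epsilon)=1$ for all $M>0$ and $0<\epsilon\le1$.

(c) $\limsup_{\epsilon\to0}\epsilon^{-2}{\rm cap}_M(\epsilon)=\infty$ for all $M>0$.

(d) For every $R$, $\lambda(Z,R)\to\infty$ as $Z\to\infty$ in $\mathcal C$.

If $\Omega$ is $G$-invariant, they are also equivalent to discreteness of the spectrum of $H_\Omega^G$.

*Proof.* (d)⇒(a). By (1) and (2) it suffices to consider states supported in distant unit balls. If the centre has $d\ge R$, the energy is at least $cR^4-C$ by Lemma 3. Otherwise the ball lies in some $B(Z,R+1)$ with $Z\in\mathcal C$. There $F\ge-{\rm tr}\,\omega_Z-C_R$ and $W_3$ is bounded. Applying (5) to the real components of the state bounds the energy below by $c_R\lambda(Z,R+1)-C_R$. Let first the centre and then $R$ tend to infinity.

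(a)⇒(d). Suppose $\lambda(Z,R)$ is bounded along a sequence $Z\to\infty$. By (5) there are normalized scalar test functions $f$ in $\Omega\cap B(Z,R)$ with
$$\int(|\nabla f|^2+Vf^2)\le{\rm tr}\,\omega_Z+C .\tag{7}$$
Multiplying $f$ by a lowest eigenvector of $F(Z)$ gives states of bounded energy. So (2) is finite.

*The Gauss constraint.* If $\Omega$ is invariant, (a) clearly implies discreteness for $H^G_\Omega$. For the converse we must make the preceding states invariant. Take the $Z$ diagonal, write $z_{ij}=r_{ij}n_{ij}$ with unit vectors $n_{ij}$, and pass to a subsequence on which the $n_{ij}$ converge. Let $\Pi$ project on the joint ground space of the limiting operators $i\theta^{ij,1}(\gamma\cdot n_{ij})\theta^{ij,2}$.

We first find an invariant fermion vector $v$ with $\Pi v\ne0$. An orthogonal complex structure $J$ on ${\bf R}^{16}$ defines a Fock vacuum $v$, which is invariant because $G$ has no nontrivial characters. Two Fock vacua have nonzero overlap exactly when the sum of their complex structures is invertible. For the pair $ij$ this condition reads $\det(J+i\gamma\cdot n_{ij})\ne0$. It holds when $J$ anticommutes with $\gamma\cdot n_{ij}$, and such a $J$ exists in each $SO(16)$ orbit. By analyticity, a generic $J$ works for all pairs at once.

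On $G\cdot B(Z,R)$ define the equivariant function
$$\xi(X)=s\,\big(s+F(X)+{\rm tr}\,\omega_Z\big)^{-1}v ,$$
where $s$ is a large constant. Since $F+{\rm tr}\,\omega_Z\ge-CR$ there, we have
$$|\nabla\xi|\le C/s,\qquad|(F+{\rm tr}\,\omega_Z)\xi|\le3s .$$
Moreover $|\xi(Z)|\ge|\Pi v|-o(1)$. A sufficiently large fixed $s$ therefore gives $|\xi|\ge c$ throughout. The function $\tilde f(X)=\big(\int_Gf(gXg^{-1})^2dg\big)^{1/2}$ is invariant and normalized, and it satisfies (7) by the Cauchy–Schwarz inequality. Thus the $\tilde f\xi/|\xi|$ are invariant test functions of bounded energy which escape to infinity.

*Comparison of weights.* Suppose $Z\in\mathcal C$, $|X-Z|\le R$ and $V(X)\le M$. Then
$$|\omega_Z(X-Z)|=|K(X)-K(X-Z)|\le C .$$
Together with (3), this shows that on $B(X,1)$
$$c\,\mu_X\le\mu_Z\le C\mu_X ,\tag{8}$$
with constants depending only on $N$, $R$ and $M$.

(d)⇒(b). If (b) fails, there are points $X\to\infty$ with $V\le M$, and admissible functions $w$, such that $\int(\epsilon^2|\nabla w|^2+w^2)dm\le\beta<1$. We may truncate so that $0\le w\le1$. Let $\chi$ be a cutoff supported in $B(X,\epsilon)$ and equal to 1 on $B(X,\tau\epsilon)$. The Gaussian decreases along rays, so the smaller ball has $m$-measure at least $\tau^n$. Hence $u=(1-w)\chi$ has $L^2(m)$ norm at least $1-\sqrt\beta-\sqrt{1-\tau^n}$, which is positive for $\tau$ near 1. Its gradient is bounded in $L^2(m)$. By Lemma 1 and (8), this contradicts (d).

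(b)⇒(c) is immediate.

(c)⇒(d). A log-concave probability measure on a convex set of diameter $2\epsilon$ satisfies ${\rm Var}\,u\le(2\epsilon/\pi)^2\int|\nabla u|^2$ [12]. Let $u$ be a test function in $\Omega$ with $m$-mean $\bar u$. Taking $w=1-u/\bar u$ when $\bar u\neq0$, and using ${\rm cap}\le1$, we obtain
$${\rm cap}(X,\epsilon)\int u^2dm\le3\epsilon^2\int|\nabla u|^2dm .\tag{9}$$

Suppose (d) fails. Along a sequence $Z\to\infty$ we then have test functions in $\Omega\cap B(Z,R)$ with $\int u^2d\mu_Z=1$ and $\int|\nabla u|^2d\mu_Z\le C$. Pass to a subsequence on which the ordered eigenvalues of $\omega_Z$ converge in $[0,\infty]$. Split $Y=Y'+Y''$ according to whether the limit is finite or infinite. By (6), $\int|Y''|^2u^2d\mu_Z\to0$.

The points $Z+Y'$ with $|Y'|\le R$ satisfy $V\le M$ for a fixed $M$. Choose a maximal $\epsilon/2$-separated set of them. The balls of radius $\epsilon$ about these points cover $\{|Y'|\le R,\ |Y''|<\epsilon/2\}$, with overlap at most $5^n$. Summing (9) over the balls and using (8) gives ${\rm cap}_M(\epsilon)\le C\epsilon^2$, with $C$ independent of $\epsilon$. This contradicts (c). ∎

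As a first application take $p=9$. Let $\kappa_N$ be the minimum of $\max r_{ij}$ over $Z\in\mathcal C$ with $|Z|=1$. Since $N|Z|^2=\sum_{i<j}r_{ij}^2$, a regular simplex gives $\kappa_N=\sqrt{2/(N-1)}$ for $N\le10$.

*Corollary.* On $\Omega=\{V<\kappa|X|\log(2+|X|)\}$ the spectrum is discrete if $0<\kappa<\kappa_N$, and is not discrete if $\kappa>\kappa_N$.

*Proof.* Put $r=|Z|$. On $B(Z,R)$ we have $V^{1/2}=|\omega_ZY|+O(1)$.

Let $\kappa<\kappa_N$, and let $y$ be a coordinate of largest frequency $\omega\ge\kappa_Nr$. For large $r$, points of $\Omega$ obey $\omega y^2\le\beta\log r$ with a fixed $\beta<1$. On each $y$-line a test function therefore vanishes on a set of Gaussian probability $P\ge r^{-\beta-o(1)}$. The Gaussian Poincaré inequality gives $P\int u^2\le{\rm Var}\,u\le(2\omega)^{-1}\int u'^2$. Hence $\lambda(Z,R)\ge2\omega P\to\infty$.

Let $\kappa>\kappa_N$. Take $Z$ on a minimizing ray and $1<\beta<\kappa/\kappa_N$. For large $r$, the points of $\bar B(Z,1)$ with $\langle Y,\omega_ZY\rangle\le\beta\log r$ lie in $\Omega$. So the function
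$$w=\min\{1,(\langle Y,\omega_ZY\rangle-\beta\log r+2)_+\}$$
is admissible. It has $|\nabla w|^2\le Cr\log r$, and its support has $m$-measure at most $r^{-\beta+o(1)}$. Thus ${\rm cap}(Z,1)\to0$. ∎

&nbsp;

**4.** We turn to the walls of [3], again with $p=9$. In the gauge where $X_9$ is diagonal with strictly decreasing entries, the first wall requires
$${\rm Re}\,(X_8)_{ij}>0,\qquad{\rm Im}\,(X_8)_{ij}>0\qquad(i<j).$$
The second imposes the same condition on $X_7$. These inequalities are not invariant under the residual diagonal gauge group. We therefore let $\Omega_1$ be the set of all configurations gauge equivalent to one obeying the first condition, and $\Omega_2$ the corresponding set for both conditions. These are the smallest invariant open sets containing Russo's regions. Discreteness on either set implies discreteness on all its open subsets.

*Theorem 2.* The spectrum on $\Omega_2$ is discrete for every $N\ge2$. The spectrum on $\Omega_1$ is discrete if and only if $N\ge3$. Both statements hold with and without the Gauss constraint.

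The escape direction found in [3] for one wall is obtained by diagonalizing $X_8$ in place of $X_9$. That step changes the wall as well as the gauge.

*Proof.* For $N=2$ the complement of $\Omega_1$ is $\{[X_8,X_9]=0\}$. This algebraic set has codimension two, hence zero capacity, so the spectrum is $[0,\infty)$ by [1].

In the other cases, suppose that (d) fails along a sequence of diagonal $Z$ with $r=|Z|\to\infty$. We shall show that the wall must cut most small spheres in the space of heavy modes, and that this costs an energy of order at least $r/\log r$.

*Removing the gauge directions.* Split the indices into nonempty sets $I,I'$ with $r_{ij}\ge cr$ for $i\in I$, $j\in I'$. Write $Y=y+g+h$, where $y$ is block diagonal, while $g$ and $h$ are off-diagonal with $g_{ij}\parallel z_{ij}$ and $h_{ij}\perp z_{ij}$. The entries $h_{ij}$ with $i\in I$, $j\in I'$ form a complex space of dimension $k=8|I||I'|$. The matrix $\omega_Z$ preserves this splitting, vanishes on $g$, and lies between $cr$ and $Cr$ on $h$.

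Solve $[\Theta,Z]=g$ with $\Theta$ off-diagonal and anti-Hermitian, so that $|\Theta|\le C|g|/r$. On bounded sets the map
$$Y\mapsto e^\Theta(Z+y+h)e^{-\Theta}$$
differs from $Y\mapsto Z+Y$ by $O(1/r)$ in $C^1$. Since $\|\omega_Z\|\le Cr$, it distorts $\mu_Z$ by a bounded factor. Pull back the test functions by this map and fix a suitable value of $g$. We obtain functions $u(y,h)$, supported in $|y+h|\le R+1$ and vanishing unless $Z+y+h\in\Omega$, with
$$\int u^2d\mu=1,\qquad\int|\nabla u|^2d\mu\le C .\tag{10}$$
Here $\mu$ is the Gaussian measure on the slice $g=0$.

*Good spheres.* Let $\Gamma$ be the set where either $X_9$ has a multiple eigenvalue, or at least two of the entries $(X_7)_{ij},(X_8)_{ij}$ with $i<j$ vanish in its eigenbasis. This set is invariant and semialgebraic, of codimension three. Put $t=r^{-k-n}$. Consider the three-spheres
$$\{Z+y+h:\ h\in{\cal P},\ |h|=s\},\qquad r^{-1/2}\le s\le2r^{-1/2},$$
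where ${\cal P}$ is a complex two-plane through the origin. Call a sphere *good* if its distance from $\Gamma$ is at least $t$. We claim that on a good sphere
$$\int u^2\le C\,\frac{\log r}r\int|\nabla_hu|^2 .\tag{11}$$

The rotation $h\to e^{i\alpha}h$ is conjugation by ${\rm diag}(e^{i\alpha}1_I,1_{I'})$. Its orbit space is $S^2$, and the $X_\mu$ are endomorphisms of the associated bundle $(S^3\times{\bf C}^N)/U(1)$, which has degree $\pm|I|$. The eigenspaces of $X_9$ split this bundle into line bundles $L_1,\dots,L_N$. Since $0<|I|<N$, their degrees cannot all be equal. Choose $i,j$ with $\deg L_i\ne\deg L_j$. The entry $\sigma=(X_8)_{ij}$ is then a section of a nontrivial line bundle.

We also have a section of the dual bundle. For $\Omega_2$ take $\sigma'=(X_7)_{ji}$. For $\Omega_1$ take $\sigma'=(X_8)_{jl}(X_8)_{li}$ with any third index $l$. The product $\sigma\sigma'$ is a function on $S^2$. On $\Omega$ it is a product of at most three numbers, each in a fixed open quadrant, so it avoids a closed half-line starting at 0. Let $S\subset S^2$ be the preimage of this half-line. Then $u$ vanishes above $S$. Moreover $S$ contains the zero sets of $\sigma$ and $\sigma'$, which are disjoint.

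Some connected component of $S$ meets both zero sets. Otherwise $S$ would split into two disjoint compact sets, one containing each. Enclose the part containing the zeros of $\sigma$ in a smoothly bounded region whose closure misses the other part. Then $1/\sigma'$ trivializes the line bundle inside the region, and $\sigma$ trivializes it outside. Up to sign, the degree is the total winding number of $\sigma\sigma'$ along the boundary. This is zero because $\sigma\sigma'$ avoids a half-line there, which is a contradiction.

The component cannot be very small. At a zero of $\sigma$, every factor of $\sigma'$ has modulus at least $ct$, since the sphere is good. Within distance $t/4$ of that point the gaps of $X_9$ are at least $ct$, so these moduli are Lipschitz with constant $Cr/t$. The component therefore has diameter at least $ct^2/r$.

On the unit two-sphere, a function vanishing on a connected compact set of diameter $\delta$ satisfies the capacitary Poincaré inequality $\int f^2\le C\log(C/\delta)\int|\nabla f|^2$ [13]. Applying this to the root mean square of $u$ over the circles, and rescaling by $s$, proves (11).

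*Averaging over spheres.* For fixed $y$, choose ${\cal P}$ uniformly and $s$ with density proportional to $s^{2k-1}$. A uniform point of the random sphere is then uniform in the shell $r^{-1/2}\le|h|\le2r^{-1/2}$. Its law is at most $C\nu$, where $\nu$ is the normalized Gaussian in $h$.

Call $y$ *good* if the sphere is good with probability at least $1/2$. For such $y$, averaging (11) bounds the $\nu$-mean $\bar u$:
$$\bar u^2\le C\frac{\log r}r\int|\nabla_hu|^2d\nu+C\,{\rm Var}_\nu u .$$
Also ${\rm Var}_\nu u\le Cr^{-1}\int|\nabla_hu|^2d\nu$. By (10), the good $y$ contribute $O(r^{-1}\log r)$ to $\int u^2d\mu$.

For the remaining $y$ we use Wongkew's estimate [14]. The $t$-neighbourhood of a fixed real algebraic set of codimension three has volume at most $Ct^3$ in a ball of fixed radius, uniformly in the centre. We apply it to the Zariski closure of $\Gamma$. By invariance of $\Gamma$ and the coordinates above, the points of the slice within $2t$ of $\Gamma$ also have volume at most $Ct^3$ in $|y+h|\le R+2$.

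If a sphere is not good, a whole circle on it lies within $t$ of $\Gamma$. Hence a fraction at least $ct^2$ of the sphere lies within $2t$ of $\Gamma$. The shell has volume of order $r^{-k}$. The set of $y$ that are not good therefore has measure at most $Ctr^k=Cr^{-n}$.

Finally put $f=ue^{-\langle Y,\omega_ZY\rangle/2}$. By (6), $\|\nabla f\|^2\le Cr$. The slice has dimension $n'\le n$. By the Hölder and Sobolev inequalities, the remaining $y$ contribute at most
$$C(r^{-n})^{2/n'}\|\nabla f\|^2\le C/r .$$
Thus $\int u^2d\mu\to0$, contradicting (10). ∎

&nbsp;

**5.** The walls of section 4 refer to the eigenbasis of a second matrix. A flat wall in space-time restricts one coordinate only, and its effect is quite different. Suppose $\Omega$ is defined by any nonempty open condition on a single matrix. Take a second matrix that is large, traceless, and commutes with an allowed value of the first. This gives balls of fixed radius in $\Omega$, centred on $\mathcal C$ and tending to infinity. On them ${\rm cap}=0$, so the spectrum is not discrete. This applies to any regularization of the condition $0<X_8(\sigma)<1$ as an open condition on the matrix $X_8$.

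For the natural gauge invariant regularization we can say much more. Let $1\le p\le8$, and let $\Lambda\subset{\bf R}^{9-p}$ be bounded, open and convex. Confine the membrane to ${\bf R}^p\times\Lambda$ by requiring
$$\big(\langle v,X_\mu v\rangle\big)_{\mu>p}\in\Lambda\quad\text{for all unit }v\in{\bf C}^N .\tag{12}$$
For a slab, this says that the eigenvalues of one matrix lie in an interval. Let $H_N$ be the Dirichlet Hamiltonian on invariant states, and let $E_N=\inf\sigma(H_N)$. Thus $E_1$ is the lowest Dirichlet eigenvalue of $-\Delta$ on $\Lambda$.

*Theorem 3.* For $N\ge2$,
$$\sigma_{\rm ess}(H_N)=[\Sigma_N,\infty),\qquad\Sigma_N=\min_{0<a<N}(E_a+E_{N-a}),\tag{13}$$
and
$$E_N\ge E_1/N,\qquad4E_1/N\le\Sigma_N\le NE_1 .\tag{14}$$
Suppose in addition that the $SU(N)$ model without walls has a normalizable invariant state of zero energy. If $\Lambda$ is replaced by $L\Lambda$, then $E_N/E_1\to1/N$ as $L\to\infty$. In particular, $E_N$ is an isolated eigenvalue for large $L$.

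The existence of this zero-energy state for every $N$ is the main theorem of the preprint [15]. It is not used for (13) or (14). The proof uses the familiar separation into slow and fast variables [1,5,6,16], carried out on the supercharges.

*Proof.* *Reduction to two blocks.* Fix $R$ and $a+b=N$. Consider the invariant region where $r<|X|<4r$, $d(X)<R$, and the top $a$ eigenvalues of $X_1$ exceed the others by more than $cr$. Fix the gauge by making $X_1$ block diagonal at this gap. Then $X=D+h$, with $D$ block diagonal, $h$ off-diagonal and $h_1=0$. The residual group is $G'=S(U(a)\times U(b))$.

The Jacobian $\mathcal J$ is a constant times the product of the squared eigenvalue differences across the gap, so $|\nabla\log\mathcal J|\le C/r$. Invariant states $\psi$ correspond isometrically to $G'$-invariant functions $\varphi=\mathcal J^{1/2}\psi$ of $(D,h)$.

In this region $cr^2|h|^2\le V\le Cr^2$. Hence $|h|\le C$ and $|K(D)|\le Cr$. Since $\|F\|\le Cr$, a normalized state of bounded energy obeys
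$$\|\nabla\varphi\|\le Cr^{1/2},\qquad\big\||h|\varphi\big\|\le Cr^{-1/2}.\tag{15}$$
For off-diagonal anti-Hermitian $\Theta$, the Gauss law expresses the missing derivatives in the direction of $X_1$ as
$$\partial_{[\Theta,D_1]}\psi=-\sum_{\mu>1}\partial_{[\Theta,D_\mu]}\psi+O\big(|\Theta|(|\psi|+|h||\nabla\psi|)\big).$$
The inverse of $\Theta\mapsto[\Theta,D_1]$ is $O(1/r)$. Substituting this and $K(X)=K(D)+\ell_Dh+K(h)$ into the supercharge gives
$$\mathcal J^{1/2}Q_\alpha\psi=(Q'_\alpha+Q''_\alpha)\varphi+O\big(r^{-1}|\varphi|+r^{-1}|\nabla\varphi|+|h|^2|\varphi|\big).$$
Here $Q'_\alpha$ is the supercharge of the diagonal blocks. The operator $Q''_\alpha(D)$ is linear in the off-diagonal fermions, with coefficients linear in $\nabla_h$ and $\ell_Dh$.

The anticommutator $\{Q'_\alpha,Q''_\alpha\}$ arises only from differentiating $Q''_\alpha$ in $D$. It therefore has the form $O(r^{-1})\nabla_h+O(|h|)$. Let $q',q''$ be the forms built from $Q',Q''$. Whenever (15) holds and either side below is bounded, we conclude that
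$$q[\psi]=q'[\varphi]+q''[\varphi]+O(r^{-1/2}).\tag{16}$$
The form $q'$ is that of the two block Hamiltonians plus $-\Delta_x$. Here $x\in{\bf R}^p$ is $\sqrt{ab/N}$ times the difference of the block centres.

*The fast ground state.* The operator $H''(D)=\frac1{16}\sum Q''^2_\alpha\ge0$ is a nondegenerate oscillator in $h$ plus a matrix acting on the off-diagonal fermions. Rescaling $h$ shows that it is unitarily equivalent to $rH''(D/r)$.

Suppose first that $D$ is diagonal. For a pair across the gap write $z_{ij}=(z^1,z')$, with $z^1>0$. The kinetic and potential matrices of this pair are $1+z'z'^T/(z^1)^2$ and $r_{ij}^2-z'z'^T$, whose product is $r_{ij}^2$. The fermionic term is the off-diagonal part of $F(D)$, because $\ell_D[\Theta,D]=0$. As in (4), the ground state is therefore unique and has energy zero.

In our region $D/r$ approaches a compact set of commuting tuples with a gap. By continuity, for large $r$ the operator $H''(D)$ has a unique ground state $\chi_D$, and the rest of its spectrum lies above $cr$.

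To fix the phase of $\chi_D$, take its Gaussian factor positive. Obtain its fermionic factor by projecting, and then normalizing, the fermionic vacuum belonging to $z_{ij}=(1,0)$ for all pairs across the gap. The projection is nonzero at commuting tuples, by the overlap criterion of section 3 and $z^1>0$. It is thus bounded away from zero nearby. The reference vacuum spans a one-dimensional representation of $G'$. This representation is trivial, since 8 of the 16 complex modes of each pair are filled and all torus charges vanish. Hence $\chi_D$ is $G'$-equivariant, and scaling gives $\|\nabla_D\chi_D\|\le C/r$.

*Lower bound.* Let $\psi$ be a normalized invariant test function in the region, with $q[\psi]\le\Sigma_N$. Put $\eta(D)=\langle\chi_D,\varphi(D,\cdot)\rangle$. By (16) and the gap of $H''$,
$$\|\eta\|^2\ge1-C/r,\qquad q'[\eta]^{1/2}\le q'[\varphi]^{1/2}+C/r .$$
The function $\eta$ is $G'$-invariant. On its support both blocks satisfy (12), because they are compressions of $X$. So $q'[\eta]\ge(E_a+E_b)\|\eta\|^2$, and $q[\psi]\ge\Sigma_N-o(1)$.

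At every distant point obeying (12), some $X_\nu$ with $\nu\le p$ has a gap comparable to $|X|$. Use an invariant partition of unity built from these gaps, from $|X|$, and from $d(X)/R$. It splits a distant state into pieces of the type just treated and a piece on which $d\ge R/2$. For large $R$ the last piece has energy above $\Sigma_N$, by Lemma 3. The error in (1) is $O(R^{-2})+o(1)$. Letting $R\to\infty$ in (2) gives $\inf\sigma_{\rm ess}\ge\Sigma_N$.

*Upper bound.* Choose $a,b$ minimizing (13), and smooth invariant test functions $\eta_a,\eta_b$ with energies close to $E_a,E_b$. Take
$$\varphi=\eta_a\,\eta_b\,\zeta(x)\,\chi_D(h),$$
where $\zeta$ is a normalized bump of width $l$ centred at $(2r,0,\dots,0)$. Cut this off smoothly at a small fixed value of $|h|$, which causes an exponentially small error. By convexity of $\Lambda$, the support satisfies (12).

The lowest eigenvalue of $H''(D/r)$ is smooth and nonnegative, and it vanishes at block scalar $D$. On the support, $D/r$ is within $O(1/r)$ of such a point. This eigenvalue is therefore $O(r^{-2})$, and $q''[\varphi]=O(1/r)$.

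Let $r\to\infty$, then $l\to\infty$, and then improve $\eta_a,\eta_b$. By (16) we obtain normalized smooth states $\psi_j$, escaping to infinity, with
$$q[\psi_j]\to\Sigma_N,\qquad\|\partial_{x_1}\psi_j\|\to0 .$$
They converge weakly to zero, so their spectral measures give vanishing weight below any number less than $\Sigma_N$. Since their means tend to $\Sigma_N$, it follows that $(H_N-\Sigma_N)\psi_j\to0$ in the dual of the form domain.

The coordinate $x_1$ is an invariant Lipschitz function of the ordered eigenvalues of $X_1$. On the support of $\psi_j$ it has $|\nabla x_1|=1$ and $\Delta x_1=O(1/r)$. For real $k$,
$$(H_N-\Sigma_N-k^2)e^{ikx_1}\psi_j=e^{ikx_1}\big(H_N-\Sigma_N-2ik\,\partial_{x_1}-ik\,(\Delta x_1)\big)\psi_j .$$
Multiplication by $e^{\pm ikx_1}$ is bounded on the form domain, so the right side tends to zero in its dual. Hence $\Sigma_N+k^2\in\sigma(H_N)$ for every $k$, which proves (13).

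*The ground state.* Write $X=X'+N^{-1/2}w\,1$, with $X'$ traceless and $w\in{\bf R}^{9-p}$. Condition (12) and convexity give $w\in\sqrt N\Lambda$. The traceless part of $H$ is nonnegative, so $E_N\ge E_1/N$. The rest of (14) follows from $1/a+1/b\ge4/N$ and, by induction, from $E_N\le\Sigma_N$.

Now replace $\Lambda$ by $L\Lambda$, and let $\Psi_0$ be the zero-energy state. Take the trial state
$$\zeta(w/L)\,\chi\big(|X'|/\delta L\big)\,\Psi_0(X'),$$
where $\zeta$ is a test function on $\sqrt N\Lambda$ and $\chi$ is a cutoff equal to 1 near zero. Its support satisfies (12) if $\delta$ is small. Since $Q_\alpha\Psi_0=0$, the internal energy is $\||\nabla\chi|\Psi_0\|^2=o(L^{-2})$. Optimizing over $\zeta$ gives $E_N/E_1\to1/N$. By (14), $E_N<\Sigma_N$ for large $L$. ∎

&nbsp;

**6.** A boundary can thus stabilize the membrane in two ways. If it cuts into the zero-point fluctuations along every valley, the whole spectrum is discrete. This is the mechanism of [3], and Theorem 1 states exactly when it operates. The walls of a slab do not do this, because separated clusters can travel between them. They do, however, make breakup cost energy, since each fragment must be confined separately. This is what turns a threshold bound state into an isolated level.

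All estimates above are at fixed $N$, and they say nothing about $N\to\infty$. They concern Dirichlet conditions, and not the ${\bf Z}_2$ projection of an orbifold. We have not decided the borderline case $\kappa=\kappa_N$ of the Corollary, or whether a narrow slab supports a bound state.

&nbsp;

**References**

[1] B. de Wit, M. Lüscher and H. Nicolai, Nucl. Phys. **B320** (1989) 135.

[2] B. de Wit, J. Hoppe and H. Nicolai, Nucl. Phys. **B305** (1988) 545.

[3] J.G. Russo, Phys. Lett. **B392** (1997) 49, hep-th/9609043.

[4] L. Boulton, M.P. García del Moral and A. Restuccia, arXiv:1811.05758; arXiv:2102.00886.

[5] Y. Michishita, *On the relationship between discrete and continuous energy spectra of SU(N) supermembrane matrix model*, Nucl. Phys. B (2013).

[6] M. Qi, arXiv:2611.31649.

[7] A.M. Molchanov, Trudy Moskov. Mat. Obshch. **2** (1953) 169; V. Maz'ya and M. Shubin, Ann. Math. **162** (2005) 919.

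[8] H. Cycon, R. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), ch. 3.

[9] H. Araki and S. Yamagami, Commun. Math. Phys. **81** (1981) 89.

[10] C. Pearcy and A. Shields, J. Funct. Anal. **33** (1979) 332.

[11] B. Helffer and J. Sjöstrand, Commun. Part. Diff. Eq. **9** (1984) 337.

[12] V. Ferone, C. Nitsch and C. Trombetti, arXiv:1207.0680.

[13] V. Maz'ya, *Sobolev Spaces*, 2nd ed. (Springer, 2011).

[14] R. Wongkew, Pacific J. Math. **159** (1993) 177.

[15] OpenAI, *The unique threshold bound state of the SU(N) BFSS model*, preprint (September 2026), github.com/openai/math.

[16] M.B. Halpern and C. Schwartz, Int. J. Mod. Phys. **A13** (1998) 4367; A. Konechny, hep-th/9805046; D. Hasler and J. Hoppe, hep-th/0206043.
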